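\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\LG}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\sh}{\mathrm{sc}}
\newcommand{\cc}{\mathrm{cc}}

\title{Conditional validity of full conformal prediction sets\\ under stability alone, at the optimal rate}
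\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inflated full conformal prediction sets are known to be asymptotically conservative given the training data, uniformly over the nominal level, when the conformity score is stable and stochastically bounded. We remove the boundedness assumption and determine the optimal finite sample bound.

Suppose that deleting one of $n$ observations moves the score by more than $\eta$ with probability at most $\nu$, and inflate the sets by $\delta$. Then the probability that the conditional miscoverage exceeds some nominal level by more than $\eps$ is at most a constant times
$e^{-cn\eps^2}+e^{-c\eps\delta/\eta}+\nu/\eps^2$.
All three terms are attained, up to universal constants, already at a single nominal level. Both statements also hold for the shortcut formula, which includes the Jackknife, and for $n$-fold cross-conformal prediction. We further obtain the optimal rate for non-inflated sets under a density bound. Finally, we show that a refinement in terms of mean-square stability is true for each fixed level but false uniformly over the levels.
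\end{abstract}

\section{Introduction}
\subsection{Background}
Full conformal prediction turns any symmetric conformity score into a prediction set with guaranteed marginal coverage \citep{vovk2005}. A statistician who makes many predictions from one sample needs the coverage to be correct for that sample. Split conformal prediction has this property, with an error of order $n^{-1/2}$ \citep{vovk2012}. Full conformal prediction does not: \citet{bian2023} constructed a score whose conditional coverage is close to zero with probability close to $\alpha$.

Algorithmic stability rules out this behavior. \citet{liang2025} proved this for in-sample residuals and a fixed nominal level. \citet{amann2025} treated general scores, obtained uniformity in the level, and transferred the result to a computationally cheap shortcut formula and to cross-conformal prediction. His theorem requires the score to be stochastically bounded, as does the corresponding theorem of \citet{als2023} for the Jackknife. His finite sample bound gives an error of the order of the cube root of the instability, plus a term of order $n^{-1/3}$ that depends on the size of the score. This leaves open whether boundedness is needed and how large the error really is.

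\subsection{Contributions}
We settle both questions. Stability alone gives all the asymptotic coverage guarantees just mentioned (Theorem~\ref{thm:asy}). This follows from a finite sample inequality that holds for every distribution and every score (Theorem~\ref{thm:main}). It replaces the cube roots by square roots, contains no logarithmic factor, and has exponential tails for uniformly stable scores. We prove a matching lower bound simultaneously in the sample size, the deviation, the inflation and both stability parameters (Theorem~\ref{thm:lower}).

We also treat the original, non-inflated sets. Under a density bound we find their optimal rate (Corollary~\ref{cor:rates}). Without any continuity assumption, they are conditionally conservative as soon as the \emph{order} of two scores is stable (Corollary~\ref{cor:rank}).

One may ask whether small perturbations of the score could enter the bound through their second moment. The answer is yes for a fixed level (Theorem~\ref{thm:fixed}) and no uniformly over the levels (Proposition~\ref{prop:counter}).

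The main tool is an inequality of Dvoretzky--Kiefer--Wolfowitz (DKW) type for stable scores (Theorem~\ref{thm:dkw}). Its proof compares the two relevant distribution functions at the first point where their difference exceeds a given value. This avoids integrating over the real line, which is the step that required boundedness.

\subsection{Organization of the paper}
Section~\ref{sec:setting} fixes the setting. The upper bounds are stated in Section~\ref{sec:upper} and their optimality in Section~\ref{sec:lower}. Section~\ref{sec:discussion} discusses the necessity of stability and related work. Appendix~\ref{app:levy} contains the results on the L\'evy gauge, and all proofs are in Appendix~\ref{app:proofs}.

\subsection{Notation}
We write $v_+=\max(v,0)$, and $F(s-)$ for the left limit of $F$ at $s$. The letters $c,C$ denote positive universal constants. A superscript $\setminus i$ indicates that the $i$-th observation is deleted. We read $\exp(-v/0)$ as $0$ for $v>0$.

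\section{Setting}\label{sec:setting}
\subsection{The data}
Let $n\ge2$ and let $t_i=(y_i,x_i)$, $1\le i\le n+1$, be i.i.d.\ response-feature pairs with distribution $P_n$. The training data are $\T=(t_1,\dots,t_n)$, and $\D=(t_1,\dots,t_{n+1})$. A conformity score consists of real measurable functions $\C_m(t,T)$, $m\in\{n-1,n\}$, that are symmetric in the $m$ observations of the sample $T$. We usually omit the index $m$. The distribution, the dimension of the features and the score may all change with $n$. Put
\[
S_i=\C(t_i,\D^{\setminus i})\quad(i\le n+1),\qquad
R_i=\C(t_i,\T^{\setminus i}),\quad Q_i=\C(t_{n+1},\T^{\setminus i})\quad(i\le n),
\]
and write $S=S_{n+1}=\C(t_{n+1},\T)$ for the score of the test point.

\subsection{The prediction sets}
For $\delta\in\R$, the $p$-values of full conformal prediction, of the shortcut formula and of $n$-fold cross-conformal prediction \citep{vovk2015} are
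\begin{gather*}
\pi^{\fc}(\delta)=\frac1{n+1}\sum_{i=1}^{n+1}\ind\{S_i+\delta\ge S\},\qquad
\pi^{\sh}(\delta)=\frac1n\sum_{i=1}^{n}\ind\{R_i+\delta\ge S\},\\
\pi^{\cc}(\delta)=\frac1{n+1}\Big(1+\sum_{i=1}^{n}\ind\{R_i+\delta\ge Q_i\}\Big).
\end{gather*}
Let $\pi$ be any of them. The set $PS_\alpha(\delta)$ consists of all $y$ for which $\pi(\delta)>\alpha$ when $y_{n+1}$ is replaced by $y$. These are the sets of \citet{amann2025}, expressed through $p$-values instead of quantiles. For $\delta>0$ they are called inflated. \emph{Unless a method is named, our statements hold for each of the three.}

If $\C((y,x),T)=|y-\mathcal A(x,T)|$ for a prediction algorithm $\mathcal A$, the shortcut set is the symmetrized Jackknife interval. The cross-conformal set is then contained in the equally inflated Jackknife+ interval \citep{barber2021}, so our upper bounds on the miscoverage apply to that interval too.

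\subsection{The goal}
We study the conditional miscoverage
\[
M_\alpha(\delta)=\P(y_{n+1}\notin PS_\alpha(\delta)\mid\T)=\P(\pi(\delta)\le\alpha\mid\T).
\]
For $\delta\ge0$, define the uniform coverage error
\[
\Err(\delta)=\sup_{\alpha\in[0,1]}\max\{M_\alpha(\delta)-\alpha,\ \alpha-M_\alpha(-\delta)\}\in[0,1].
\]
A small value means that the inflated sets do not undercover and the shrunken sets do not overcover, even if $\alpha$ is chosen after seeing $\T$. In particular, $\Err(0)=\sup_\alpha|M_\alpha(0)-\alpha|$. For non-inflated sets we also use the concentration function
\[
\omega(\delta)=\sup_{s\in\R}\P(s\le S\le s+\delta\mid\T).
\]

\section{Conditional coverage under stability}\label{sec:upper}
\begin{definition}[Stability]
Let $\Delta=|\C(t_{n+1},\T)-\C(t_{n+1},\T^{\setminus n})|$. As in \citet{amann2025}, the score is \emph{stable} if $\Delta\to0$ in probability as $n\to\infty$. For $\eta\ge0$ and $\delta>0$, put
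\[
\nu(\eta,\delta)=\E\min\{1,(\Delta-\eta)_+/\delta\}.
\]
\end{definition}

We have $\nu(\eta,\delta)\le\P(\Delta>\eta)$ and $\nu(0,\delta)\le\E\Delta/\delta$. Hence this coefficient covers the two-parameter stability condition of \citet{barber2021}, stability in expectation, and uniform stability.

\begin{theorem}[Stability alone suffices]\label{thm:asy}
Let the score be stable.
\begin{enumerate}[label=(\roman*)]
\item \emph{General case:} $\E\,\Err(\delta)\to0$ for every $\delta>0$.
\item \emph{Continuous case:} If also $\lim_{\delta\searrow0}\limsup_{n\to\infty}\E\,\omega(\delta)=0$, then $\E\,\Err(0)\to0$.
\end{enumerate}
\end{theorem}

The condition in (ii) holds if $S$ has a conditional density given $\T$ whose supremum is stochastically bounded, which is Amann's assumption CC. Thus his Theorems~3.5 and~3.9 and Corollaries~4.3 and~5.3 hold without stochastic boundedness of the score. Our main result is the following quantitative version.

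\begin{theorem}[Finite sample bound]\label{thm:main}
For all $n\ge2$, $\delta>0$, $\eta\ge0$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:main}
\P(\Err(\delta)>\eps)\le13\exp\Big(-\frac{n\eps^2}{20}\Big)+13\exp\Big(-\frac{\eps\delta}{80\eta}\Big)+\frac{1536\,\nu(\eta,\delta)}{\eps^2}.
\end{equation}
The same bound holds for $\P(\Err(0)>\eps+\omega(\delta))$.
\end{theorem}

The first term is the sampling error, which is also present in split conformal prediction. The second is due to perturbations of the score up to size $\eta$, and the third to the larger ones. We have not optimized the constants.

\begin{corollary}[Rates]\label{cor:rates}
For all $\delta>0$ and $\eta\ge0$,
\[
\E\,\Err(\delta)\le C\Big(n^{-1/2}+\frac\eta\delta+\sqrt{\nu(\eta,\delta)}\Big),
\qquad\text{in particular}\quad
\E\,\Err(\delta)\le C\Big(n^{-1/2}+\sqrt{\E\Delta/\delta}\Big).
\]
If $S$ has a conditional density given $\T$ that is bounded by a constant $b$, then
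\[
\E\,\Err(0)\le C\big(n^{-1/2}+(b\,\E\Delta)^{1/3}\big).
\]
\end{corollary}

\begin{remark}[Replacing an observation]\label{rem:replace}
Let $\tilde S_i$ be the scores after $t_1$ has been replaced by an independent copy. Put $\tilde\Delta=|S-\tilde S_{n+1}|$, and define $\tilde\nu$ like $\nu$ with $\tilde\Delta$ in place of $\Delta$. Full conformal prediction does not involve $\C_{n-1}$. We may therefore take $\C_{n-1}(t,T)$ to be the smallest median of $\C_n(t,(T,t'))$ over $t'\sim P_n$. The symmetrization inequality for medians then gives $\P(\Delta>v)\le2\P(\tilde\Delta>v)$ for all $v\ge0$. Hence, for full conformal prediction, Theorem~\ref{thm:main} also holds with $2\tilde\nu$ in place of $\nu$.
\end{remark}

Non-inflated sets do not change when the score is rescaled, whereas $\Delta$ does. The next result uses a scale-free condition and needs no continuity.

\begin{corollary}[Non-inflated sets under stable comparisons]\label{cor:rank}
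Let $\kappa$ be the probability that $\ind\{S_n\ge S_{n+1}\}\ne\ind\{\tilde S_n\ge\tilde S_{n+1}\}$. For full conformal prediction and $\eps\in(0,1]$,
\[
\P\Big(\sup_{\alpha\in[0,1]}(M_\alpha(0)-\alpha)>2\eps\Big)\le26\exp\Big(-\frac{n\eps^2}{80}\Big)+\frac{3072\,\kappa}{\eps^3}.
\]
\end{corollary}

\section{Optimality}\label{sec:lower}
\subsection{Matching lower bounds}
\begin{theorem}[Lower bounds]\label{thm:lower}
There are universal constants $c,C>0$ with the following property. Let $n\ge2$, $\eps\in(0,1/40]$, $\delta,\beta,b>0$, $\eta\ge0$ and $\nu_0\in[0,1]$. For each of the following statements, there are a distribution and a score of the form $|y-\mathcal A(x,T)|$ for which it holds.
\begin{enumerate}[label=(\roman*)]
\item $\P(\Delta>\eta)\le\nu_0$ and
\[
\P\big(M_{1/2}(\delta)>\tfrac12+\eps\big)\ge c\min\big\{1,\ e^{-Cn\eps^2}+e^{-C\eps\delta/\eta}+\nu_0/\eps^2\big\}.
\]
\item $\E\Delta\le\beta$ and
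$\P\big(M_{1/2}(\delta)>\frac12+\eps\big)\ge c\min\{1,\ e^{-Cn\eps^2}+\beta/(\delta\eps^2)\}$.
\item $\E\Delta\le\beta$, the conditional density of $S$ is bounded by $b$, and
\[
\P\big(M_{1/2}(0)>\tfrac12+\eps\big)\ge c\min\{1,\ e^{-Cn\eps^2}+b\beta/\eps^3\}.
\]
\end{enumerate}
\end{theorem}

Thus \eqref{eq:main} is optimal up to the constants in front and in the exponents. Choosing $\eps$ of the order of the respective rate shows that all three rates in Corollary~\ref{cor:rates} are optimal as well. Since the lower bounds concern the single level $\alpha=1/2$, uniformity in $\alpha$ costs only a constant over these classes of scores.

\subsection{Mean-square stability}
For a fixed level, the terms $\eta^2/\delta^2$ and $\nu(\eta,\delta)$ can be merged into one coefficient, which is at most their sum up to a constant factor.

\begin{theorem}[Fixed level]\label{thm:fixed}
For full conformal prediction, $\alpha\in(0,1)$ and $\delta>0$,
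\[
\E\Big[\max\{0,\ M_\alpha(\delta)-\alpha,\ \alpha-M_\alpha(-\delta)\}^2\Big]\le\frac{3}{2(n+1)}+6\,\E\min\Big\{1,\frac{\Delta^2}{\delta^2}\Big\}.
\]
\end{theorem}

The order of this bound is optimal, by Theorem~\ref{thm:lower}(i) with $\eta=0$ and $\nu_0=\eps^2$. It is natural to conjecture that the bound holds uniformly in $\alpha$. This is false, even for the first moment.

\begin{proposition}[No uniform version]\label{prop:counter}
For every $\Lambda>0$ there are $n$, a distribution and a score such that full conformal prediction satisfies
\[
\E\sup_{\alpha\in[0,1]}(M_\alpha(1)-\alpha)>\Lambda\Big(\frac1n+\E\min\{1,\Delta^2\}\Big)^{1/2}.
\]
\end{proposition}

We do not determine the exact uniform rate in terms of $\E\min\{1,\Delta^2/\delta^2\}$.

\section{Discussion}\label{sec:discussion}
\subsection{Is stability necessary?}
Stability of the score is not necessary for full conformal prediction. Adding the same symmetric function of $\D$ to all $n+1$ scores leaves the sets unchanged, however unstable that function is. What is necessary, and also sufficient, is stability of the excess miscoverage itself.

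\begin{proposition}\label{prop:iff}
Consider full conformal prediction, fix $\alpha\in[0,1]$ and $\delta\ge0$, and write $e(\T)=(M_\alpha(\delta)-\alpha)_+$. Then
\[
\E\,e(\T)^2\le\E|e(\T)-e(\D^{\setminus n})|\le2\,\E\,e(\T).
\]
Hence $e(\T)\to0$ in probability if and only if $e(\T)-e(\D^{\setminus n})\to0$ in probability.
\end{proposition}

\subsection{Comparison with the literature}
The closest result is Theorem~A.1 of \citet{amann2025}. Its first part bounds the probability of an excess miscoverage $\eps$ by a multiple of
\[
\frac{\E\tilde\Delta+\E|S|/n}{\delta\eps^3},
\]
and its second part is a truncated variant. Theorem~\ref{thm:main} and Remark~\ref{rem:replace} give a multiple of $\E\tilde\Delta/(\delta\eps^2)+e^{-n\eps^2/20}$.

Theorem~3.5 of \citet{liang2025} needs no boundedness, but it concerns in-sample residuals and a fixed level. It gives an error of order $\min(m,n)^{-1/2}+(\beta_m/\delta)^{1/3}$, where $\beta_m$ is the mean change of an in-sample prediction when $m-1$ observations are added. The triangle inequality gives $\E\tilde\Delta\le2\beta_m$ for $m\ge2$, so we obtain $n^{-1/2}+(\beta_m/\delta)^{1/2}$, uniformly in $\alpha$. If only $\beta_m\le m\beta$ is known, their exponent of $\beta/\delta$ becomes $1/5$, while ours is $1/2$.

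\citet{pournaderi2024} derive bounds under uniform stability and further regularity conditions on a parametrized predictor. \citet{als2023} show that stochastic boundedness is needed to keep the expected \emph{length} of prediction intervals bounded; our results concern coverage and do not conflict with this. A stability condition on score comparisons, in the spirit of Corollary~\ref{cor:rank}, is used by \citet{cheng2026} for a different, sequential method. Sharp tails for the generalization error of uniformly stable algorithms were obtained by \citet{nguyen2026} and \citet{dewasurendra2026}. They concern a single expected loss, not a supremum over thresholds.

Several ingredients of our proofs are borrowed. The L\'evy gauge is due to \citet{als2023}, and the reduction of coverage to it follows that paper and \citet{amann2025}. Exchanging a training point with a test point goes back to \citet{rogers1978} and \citet{bousquet2002}. Proposition~\ref{prop:core} combines this exchange with the stopping idea behind Doob's maximal inequality, and it is related to the exchangeable pairs method of \citet{chatterjee2007}. Theorem~\ref{thm:fixed} is a relative of the variance bounds of \citet{efron1981} and \citet{kale2011}. Our examples with parities and modular sums adapt the device of \citet{bian2023}. The binary search in Proposition~\ref{prop:counter} is the familiar one for thresholds in online learning \citep{littlestone1988}.

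\section{Summary}
Stability of the score is enough for training conditional coverage of inflated full conformal, shortcut and cross-conformal sets, uniformly over the nominal level. The worst-case error is of order $n^{-1/2}+\eta/\delta+\sqrt{\nu}$, and its tail is given by \eqref{eq:main} up to universal constants. The best constants, and the exact uniform rate under mean-square stability, remain open.

\appendix
\section{The L\'evy gauge}\label{app:levy}
For distribution functions $F,G$ and $\theta\ge0$, the L\'evy gauge of \citet{als2023} is
\[
\LG_\theta(F,G)=\sup_{s\in\R}\max\{F(s)-G(s+\theta),\ G(s)-F(s+\theta)\}\ge0.
\]
The first result says that two stable random distribution functions must be close if they describe nearly the same random variable.

\begin{proposition}[Comparison principle]\label{prop:core}
Let $(A,B)$ and $(A',B')$ be identically distributed pairs of random continuous distribution functions, and let $V,V'$ be random variables on the same probability space. Assume that $V$ has conditional distribution function $A$ given $(A,B)$, and that $V'$ has conditional distribution function $B'$ given $(A',B')$. Let $\theta,a,\nu\ge0$ satisfy
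\[
\E\big(\LG_\theta(A,A')+\LG_\theta(B,B')-a\big)_++\P(V'>V+\theta)\le\nu.
\]
Then, for all integers $K\ge0$ and all $\eps\in(0,1]$,
\[
\P\Big(\sup_s\,[A(s)-B(s+2K\theta)]>2\eps+Ka\Big)\le4(1+\eps)^{-K}+\frac{2\nu}{\eps^2}.
\]
\end{proposition}

Let $\hat G$ be the empirical distribution function of $R_1,\dots,R_n$, and let $F(s)=\P(S\le s\mid\T)$.

\begin{theorem}[A DKW inequality for stable scores]\label{thm:dkw}
For all $h>0$, $\eta\ge0$, $\eps\in(0,1]$ and integers $K\ge0$,
\[
\P\Big(\LG_{2h+4K\eta}(\hat G,F)>2\eps+\frac Kn\Big)\le8(1+\eps)^{-K}+\frac{20\,\nu(\eta,h)}{\eps^2}.
\]
\end{theorem}

If the score ignores the sample, then $\eta=0$, $K=\lfloor n\eps\rfloor$ and $h\searrow0$ recover the classical inequality \citep[see][]{massart1990}, with worse constants.

\section{Proofs}\label{app:proofs}
\subsection{Proofs for Appendix~\ref{app:levy}}
\begin{proof}[Proof of Proposition~\ref{prop:core}]
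For $x\ge0$, put $H_x(s)=A(s)-B(s+x)$ and $H'_x(s)=A'(s)-B'(s+x)$. Define
\[
X_x=\sup_{s\in\R}H_x(s),\qquad W_x=\sup_{s<V}H_x(s),\qquad W'_x=\sup_{s<V'-x}H'_x(s).
\]
These variables lie in $[0,1]$, because $H_x$ and $H'_x$ vanish at $-\infty$.

\emph{Step 1: an identity.} Fix $u>0$. Let $\tau=\inf\{s:H_x(s)>u\}\in(-\infty,\infty]$, and define $\tau'$ from $H'_x$ in the same way. Then $\{W_x>u\}=\{V>\tau\}$ and $\{W'_x>u\}=\{V'>\tau'+x\}$. Since $\tau$ is a function of $(A,B)$ and $\tau'$ is the same function of $(A',B')$,
\[
\P(W_x>u)=\E[1-A(\tau)],\qquad \P(W'_x>u)=\E[1-B'(\tau'+x)]=\E[1-B(\tau+x)],
\]
where $A(\infty)=B(\infty)=1$. By continuity, $A(\tau)-B(\tau+x)=u$ on $\{\tau<\infty\}=\{X_x>u\}$. Therefore
\begin{equation}\label{eq:identity}
u\,\P(X_x>u)=\P(W'_x>u)-\P(W_x>u).
\end{equation}

\emph{Step 2: stability of the running maximum.} Let $x\ge2\theta$. For all $s$,
\[
H'_x(s)\le H_{x-2\theta}(s+\theta)+\LG_\theta(A,A')+\LG_\theta(B,B').
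\]
If $V'\le V+\theta$, then $s<V'-x$ implies $s+\theta<V$. Using $W'_x\le1$ on the complementary event, we obtain
\begin{equation}\label{eq:runmax}
W'_x\le W_{x-2\theta}+a+r,
\end{equation}
where $r=(\LG_\theta(A,A')+\LG_\theta(B,B')-a)_++\ind\{V'>V+\theta\}$ satisfies $\E r\le\nu$.

\emph{Step 3: a recursion.} For $k\ge0$, put $u_k=\eps+ka$, $x_k=2k\theta$ and
\[
\psi_k(w)=\frac1\eps\int_{u_k}^{u_k+\eps}\ind\{w>u\}\,du,\qquad
\lambda_k=\E\psi_k(X_{x_k}),\qquad \phi_k=\E\psi_k(W_{x_k}).
\]
Then $0\le\phi_k\le\lambda_k\le1$, and $\lambda_k$ is nonincreasing in $k$. For $k\ge1$ we have $\psi_k(w+a+r)\le\psi_{k-1}(w)+r/\eps$. Averaging \eqref{eq:identity} with $x=x_k$ over $u\in[u_k,u_k+\eps]$ and applying \eqref{eq:runmax} gives
\begin{equation}\label{eq:rec}
\eps\lambda_k\le\phi_{k-1}-\phi_k+\nu/\eps.
\end{equation}
In particular $(1+\eps)\phi_k\le\phi_{k-1}+\nu/\eps$, and by induction $\phi_k\le(1+\eps)^{-k}+\nu/\eps^2$.

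Let $j=\lceil1/\eps\rceil$. Since $(1+\eps)^{1+1/\eps}$ increases in $\eps$, we have $(1+\eps)^j\le4$. The claim is thus trivial for $K<j$. For $K\ge j$, summing \eqref{eq:rec} over $K-j<k\le K$ yields $j\eps\lambda_K\le\phi_{K-j}+j\nu/\eps$. As $j\eps\ge1$,
\[
\P(X_{x_K}>u_K+\eps)\le\lambda_K\le\phi_{K-j}+\frac\nu{\eps^2}\le4(1+\eps)^{-K}+\frac{2\nu}{\eps^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dkw}]
Write $\nu_h=\nu(\eta,h)$. Let $U$ be uniform on $[0,h]$ and independent of the data, and let $\rho$ be its distribution function. With $\ell(v)=\min\{1,(|v|-\eta)_+/h\}$, we have
\begin{equation}\label{eq:ramp}
\rho(s-v')\le\rho(s+\eta-v)+\ell(v-v')\qquad\text{for all }s,v,v'\in\R.
\end{equation}
Define the continuous distribution functions
\[
\hat G_h(s)=\frac1n\sum_{i=1}^n\rho(s-R_i),\qquad F_h(s)=\int\rho(s-\C(t,\T))\,P_n(dt).
\]
They satisfy $\hat G(s-h)\le\hat G_h(s)\le\hat G(s)$ and $F(s-h)\le F_h(s)\le F(s)$.

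Let primes denote the same objects computed from $\T'=(t_1,\dots,t_{n-1},t_{n+1})$. Two applications of \eqref{eq:ramp} give
\begin{align*}
\LG_{2\eta}(\hat G_h,\hat G'_h)&\le\frac1n+\frac1n\sum_{i<n}\big[\ell(R_i-S_i)+\ell(R'_i-S_i)\big],\\
\LG_{2\eta}(F_h,F'_h)&\le\int\big[\ell(\C(t,\T)-\C(t,\T^{\setminus n}))+\ell(\C(t,\T')-\C(t,\T^{\setminus n}))\big]\,P_n(dt).
\end{align*}
Each argument of $\ell$ is the change of a score when one of $n$ observations is deleted, so its absolute value is distributed as $\Delta$. Hence
\[
\E\big(\LG_{2\eta}(\hat G_h,\hat G'_h)+\LG_{2\eta}(F_h,F'_h)-1/n\big)_+\le4\nu_h .
\]
For the same reason, $\P(|S_n-R_n|>h+\eta)\le\nu_h$.

The pair $(\hat G_h,F_h)$ is a symmetric function of $\T$. Given this pair, all $R_i$ therefore have the same conditional law, so $R_n+U$ has conditional distribution function $\hat G_h$. Moreover, $S_n=\C(t_n,\T')$ and $t_n$ is independent of $\T'$. So $S_n+U$ has conditional distribution function $F'_h$ given $(\hat G'_h,F'_h)$.

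Apply Proposition~\ref{prop:core} with $\theta=2\eta$, $a=1/n$, $\nu=5\nu_h$ and
\[
(A,B)=(\hat G_h,F_h(\cdot+h)),\quad(A',B')=(\hat G'_h,F'_h(\cdot+h)),\quad V=R_n+U,\quad V'=S_n+U-h.
\]
Since $\hat G(s)-F(s+2h+4K\eta)\le A(s+h)-B(s+h+2K\theta)$, we get
\[
\P\Big(\sup_s\,[\hat G(s)-F(s+2h+4K\eta)]>2\eps+\frac Kn\Big)\le4(1+\eps)^{-K}+\frac{10\nu_h}{\eps^2}.
\]
A second application, with
\[
(A,B)=(F'_h,\hat G'_h(\cdot+h)),\quad(A',B')=(F_h,\hat G_h(\cdot+h)),\quad V=S_n+U,\quad V'=R_n+U-h,
\]
gives the same bound with $\hat G$ and $F$ interchanged. Adding the two bounds proves the theorem.
\end{proof}

\subsection{Proofs for Section~\ref{sec:upper}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=\delta/4$ and $\nu_h=\nu(\eta,h)\le4\nu(\eta,\delta)$. Let $\mu=\min\{n\eps/4,\ \delta/(16\eta)\}$, where $\delta/0=\infty$. The right side of \eqref{eq:main} is at least $13e^{-\mu\eps/5}$, so we may assume $\mu\ge1$. Set
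\[
K=\lfloor\mu\rfloor-1,\qquad\delta_0=2h+4K\eta,\qquad\delta_1=h+\eta,\qquad L=\LG_{\delta_0}(\hat G,F).
\]
Then $\delta_0+\delta_1<\delta$ and $(K+1)/n\le\eps/4$.

For full conformal prediction, let $Z$ be the fraction of indices $i\le n$ with $|S_i-R_i|>\delta_1$. For cross-conformal prediction, use $|Q_i-S|>\delta_1$ instead. For the shortcut, let $Z=0$. In each case $\E Z\le\nu_h$. Comparing the indicators one by one gives, for all $x\in\R$,
\[
\pi^{\sh}(x-\delta_1)-Z-\tfrac1n\le\pi(x)\le\pi^{\sh}(x+\delta_1)+Z+\tfrac1n.
\]
Now $\pi^{\sh}(x)=1-\hat G((S-x)-)$. With $\Gamma=L+Z+1/n$, the definition of $L$ and the strict inequality $\delta_0+\delta_1<\delta$ yield
\[
1-F((S-x+\delta)-)-\Gamma\le\pi(x)\le1-F(S-x-\delta)+\Gamma.
\]
Taking $x=\delta$, $x=-\delta$ and $x=0$, we find
\begin{gather*}
\pi(\delta)\ge1-F(S-)-\Gamma,\qquad\pi(-\delta)\le1-F(S)+\Gamma,\\
1-F(S-)-\omega(\delta)-\Gamma\le\pi(0)\le1-F(S)+\omega(\delta)+\Gamma.
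\end{gather*}
Since $F$ is the conditional distribution function of $S$, we have
\[
\P(1-F(S-)\le v\mid\T)\le v\le\P(1-F(S)\le v\mid\T)\qquad\text{for all }v\in[0,1].
\]
Both $L$ and $\omega(\delta)$ are functions of $\T$. Distinguishing whether or not $Z\le\eps/8$, we conclude that
\[
\max\{\Err(\delta),\ \Err(0)-\omega(\delta)\}\le L+\frac1n+\frac\eps8+\P(Z>\eps/8\mid\T).
\]
The right side is at most $\eps$ unless $L>\eps/2+K/n$ or $\P(Z>\eps/8\mid\T)>\eps/8$. By Theorem~\ref{thm:dkw} with $\eps/4$ in place of $\eps$, and by Markov's inequality used twice, this happens with probability at most
\[
8(1+\eps/4)^{-K}+\frac{320\nu_h}{\eps^2}+\frac{64\nu_h}{\eps^2}.
\]
Finally, $K\ge\mu-2$ and $\log(1+\eps/4)\ge\eps/5$, so the first term is at most $8(5/4)^2e^{-\mu\eps/5}\le13e^{-\mu\eps/5}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates} and Theorem~\ref{thm:asy}]
Integrating the minimum of $1$ and the bound \eqref{eq:main} over $\eps\in(0,1]$ gives
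\[
\max\{\E\,\Err(\delta),\ \E\,\Err(0)-\E\,\omega(\delta)\}\le C\big(n^{-1/2}+\eta/\delta+\sqrt{\nu(\eta,\delta)}\big).
\]
This proves the first claim of the corollary. Under the density bound, $\omega(\delta)\le b\delta$. Take $\eta=0$ and $\delta=(\E\Delta/b^2)^{1/3}$, or let $\delta\searrow0$ if $\E\Delta=0$.

For a stable score, $\nu(0,\delta)\to0$ for each $\delta>0$. This gives Theorem~\ref{thm:asy}(i). For (ii), let $n\to\infty$ and then $\delta\searrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $p_i=|\{j:S_j\ge S_i\}|/(n+1)$. Consider the new score $\C^*(t_{n+1},\T)=-p_{n+1}$, which is symmetric in $\T$ and has $S_i^*=-p_i$. Stars refer to full conformal prediction with this score.

For $v\ge0$, at most $v(n+1)$ of the $p_i$ are at most $v$. Hence $\pi^*(\eps)\le p_{n+1}+\eps$, and $M_\alpha(0)\le M^*_{\alpha+\eps}(\eps)$ for $\alpha\le1-\eps$. It follows that $\sup_\alpha(M_\alpha(0)-\alpha)\le\Err^*(\eps)+\eps$.

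Replacing $t_1$ changes $(n+1)p_{n+1}$ by at most one plus the number of $j\in\{2,\dots,n\}$ for which $\ind\{S_j\ge S_{n+1}\}$ changes. Thus $\tilde\nu^*(1/n,\eps)\le\kappa/\eps$. Apply Theorem~\ref{thm:main} and Remark~\ref{rem:replace} with $\delta=\eps$ and $\eta=1/n$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take $y_i=0$ and $\mathcal A\ge0$, so that the score equals $\mathcal A(x,T)$. It suffices to attain each term of the lower bounds by a separate example. Constructions 1 and 3 also allow $\delta=0$, as needed in (iii).

Call an index $i\le n$ \emph{counted} if its indicator in $\pi(\delta)$ equals one, and put $J_0=\lfloor n/2\rfloor$. For all three methods, $\pi(\delta)\le1/2$ whenever at most $J_0-1$ indices are counted.

Let $p=1/2+3\eps$, so that $p(1-p)\ge1/5$, and let $\Psi$ be the distribution function of $\mathrm{Bin}(n,p)$. An integer $j\in[0,n]$ is a median of $\mathrm{Bin}(n,j/n)$ \citep{kaas1980}. The Cauchy--Schwarz inequality, applied to the likelihood ratio of these two laws, gives
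\[
\frac14\le\Psi(j)\Big(1+\frac{(p-j/n)^2}{p(1-p)}\Big)^n .
\]
Hence
\begin{equation}\label{eq:binom}
\Psi(j)\ge\tfrac14\exp\big(-5n(p-j/n)^2\big).
\end{equation}

\emph{Construction 1: the term $e^{-Cn\eps^2}$.} Let $x=U$ be uniform on $[0,1]$ and $\mathcal A=\gamma U$, where $\gamma>0$ and $\gamma\eps\ge\delta$. Then $\Delta=0$, and the density of $S$ is at most $1/\gamma$, which is at most $b$ for large $\gamma$.

Suppose that at most $J_0-1$ training points have $U_i>1/2-3\eps$. Then every test point with $U>1/2-2\eps$ is miscovered, so $M_{1/2}(\delta)\ge1/2+2\eps$. By \eqref{eq:binom}, this event has probability
\[
\Psi(J_0-1)\ge\tfrac14e^{-12}e^{-90n\eps^2}.
\]
This proves the whole theorem if $n\eps^2<3$. From now on let $n\eps^2\ge3$, so that $n\eps\ge120$.

\emph{Construction 2: the term $e^{-C\eps\delta/\eta}$.} Let $\eta>0$ and $K=\lfloor\delta/\eta\rfloor+1$. If $K>n\eps$, then $\delta/\eta\ge n\eps/2$ and Construction 1 suffices. Otherwise put $m=\lfloor n\eps/K\rfloor\ge n\eps/(2K)$. By \eqref{eq:binom},
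\[
\prod_{i=0}^{m-1}\frac{\Psi(J_0-(i+1)K)}{\Psi(J_0-iK)}\ge\Psi(J_0-mK)\ge\tfrac14e^{-125n\eps^2}\ge e^{-126n\eps^2}.
\]
So there is an integer $J\in[K,J_0]$ with $\Psi(J-K)/\Psi(J)\ge e^{-252\eps K}$.

Let $d=\lfloor1/\Psi(J)\rfloor$, and let $x$ have independent $\mathrm{Bernoulli}(p)$ coordinates $x(1),\dots,x(d)$. Write $N_k(T)$ for the number of points of $T$ whose $k$-th coordinate is one, and define
\[
\mathcal A(x,T)=\eta\max_{k\le d}\,x(k)\,(J-N_k(T))_+.
\]
Then $\Delta\le\eta$. Consider the event that, for some $k$, we have $N_k(\T)\le J-K$ and $N_l(\T)>J$ for all $l\ne k$. Its probability is
\[
d\,\Psi(J-K)(1-\Psi(J))^{d-1}\ge\frac{\Psi(J-K)}{2e\,\Psi(J)}\ge c\,e^{-252\eps\delta/\eta}.
\]
On this event, every training point with $x_i(k)=0$ has $S_i=R_i=0$. A test point with $x_{n+1}(k)=1$ has $Q_i\ge S\ge K\eta>\delta$ for all $i$. For such a test point, at most $N_k(\T)\le J_0-1$ indices are counted. Hence $M_{1/2}(\delta)\ge p>1/2+\eps$.

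\emph{Construction 3: the remaining terms.} Put $w=12\eps$, $s_0=1/2+8\eps$ and $I=(s_0-w,s_0]$. Fix $q\in[0,1]$ and $\gamma>0$ with $\gamma\eps\ge\delta$. Let $x=(U,\xi,\zeta)$ have independent coordinates, where $U,\zeta$ are uniform on $[0,1]$ and $\xi$ is a uniform sign.

The \emph{block} of a sample $T$ consists of its points with $U_j\in I$. Set $\chi(T)=1$ if the block is nonempty, the product of its $\xi_j$ is $1$, and the sum of its $\zeta_j$ has fractional part less than $q$. Otherwise set $\chi(T)=0$. Define
\[
\mathcal A(x,T)=\gamma\big(U+2w\,\ind\{U\in I\}\,\chi(T)\big).
\]
For $\Delta>0$ we need $U_n,U_{n+1}\in I$, and one of $\chi(\T),\chi(\T^{\setminus n})$ must equal $1$. Given all $U_j$, each of the latter two events has probability at most $q/2$. Therefore
\[
\P(\Delta>0)\le w^2q,\qquad\E\Delta\le2\gamma w^3q .
\]
The conditional density of $S$ is at most $2/\gamma$.

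Consider the two counts
\begin{align*}
N'&=|\{i\le n:U_i>s_0,\text{ or }U_i\in I\text{ and }\xi_i=1\}|,\\
N''&=|\{i\le n:U_i>s_0+w-\eps\text{ or }U_i\in I\}|.
\end{align*}
They are binomial with success probabilities $1/2-2\eps$ and $1/2-7\eps$. By Chebyshev's inequality, each exceeds $J_0-1$ with probability at most $1/(4n\eps^2)\le1/12$. The block of $\T$ is nonempty with sign product $1$ with probability $(1-(1-w)^n)/2\ge0.45$. The $\zeta_j$ are independent of these events. Hence, with probability at least $(0.45-1/6)q\ge q/4$, we have $\chi(\T)=1$ and $N',N''\le J_0-1$. On this event, two kinds of test points are miscovered.
\begin{itemize}
\item Let $U_{n+1}>s_0+\eps$. A counted index has a score above $\gamma s_0$. So either $U_i>s_0$, or $U_i\in I$ and $\chi(\T^{\setminus i})=1$, which forces $\xi_i=1$. At most $N'$ indices are counted.
\item Let $U_{n+1}\in I$. Then $S>\gamma(s_0+w)$, and $Q_i=S$ whenever $U_i\notin I$. A counted index with $U_i\notin I$ thus has $U_i>s_0+w-\eps$. At most $N''$ indices are counted.
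\end{itemize}
Consequently $M_{1/2}(\delta)\ge1-s_0-\eps+w=1/2+3\eps$ with probability at least $q/4$.

For (i), take $\gamma=\delta/\eps$ and $q=\min\{1,\nu_0/w^2\}$. For (ii), take $\gamma=\delta/\eps$ and $q=\min\{1,\beta/(24\delta w^2)\}$. For (iii), take $\delta=0$, $\gamma=2/b$ and $q=\min\{1,b\beta/(4w^3)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $N=n+1$, and let $\rho$ be the distribution function of the uniform law on $[0,\delta]$. For $s\in\R^N$, let $\tau(s)$ be the smallest solution of $\sum_i\rho(s_i-\tau)=\alpha N$, and put $g_i(s)=\rho(s_i-\tau(s))$. Write $g_i=g_i(S_1,\dots,S_N)$ and $m=\E(g_N\mid\T)$. By exchangeability, $\E m=\alpha$.

\emph{Step 1: reduction to $m$.} If $g_N<1$, then every $i$ with $g_i>0$ has $S_i>\tau>S-\delta$. Hence $N\pi^{\fc}(\delta)\ge1+\sum_{i<N}g_i>\alpha N$. If $g_N>0$, then every $i$ with $S_i\ge S+\delta$ has $g_i=1$, so $\pi^{\fc}(-\delta)\le\alpha$. Together, these give $M_\alpha(\delta)\le m\le M_\alpha(-\delta)$. It remains to bound $\operatorname{Var}(m)$.

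\emph{Step 2: stability of $g$.} Given $s,s'\in\R^N$, let $J=\{i:|s_i-s'_i|>\delta\}$. Let $s''$ agree with $s$ on $J$ and with $s'$ off $J$. Sum the inequality
\[
(\rho(u)-\rho(v))^2\le(\rho(u)-\rho(v))(u-v)/\delta
\]
over the coordinates, with $u=s_i-\tau(s)$ and $v=s''_i-\tau(s'')$. The terms involving $\tau$ cancel, because $g(s)$ and $g(s'')$ have the same sum. By the Cauchy--Schwarz inequality, $\|g(s)-g(s'')\|_2\le\|s-s''\|_2/\delta$.

The entries of $g(s'')-g(s')$ lie in $[-1,1]$ and sum to zero, and those off $J$ have a common sign. So its squared Euclidean norm is at most $2|J|$. Combining the two bounds,
\begin{equation}\label{eq:proj}
\|g(s)-g(s')\|_2^2\le3\sum_{i=1}^N\min\{1,(s_i-s'_i)^2/\delta^2\}.
\end{equation}

\emph{Step 3: the variance.} Let $g_i=\sum_{A\subseteq\{1,\dots,N\}}g_{i,A}$ be the Hoeffding decomposition with respect to $t_1,\dots,t_N$ \citep[see][]{efron1981}. Fix $A\ne\emptyset$. Since $\sum_ig_i$ is constant, $\sum_ig_{i,A}=0$. By symmetry, the components $g_{i,A}$ with $i\notin A$ all coincide. The Cauchy--Schwarz inequality therefore gives
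\[
(N-|A|)\sum_{i\notin A}\E g_{i,A}^2\le|A|\sum_{i\in A}\E g_{i,A}^2,
\qquad\text{that is,}\qquad
N\sum_{i\notin A}\E g_{i,A}^2\le|A|\sum_{i=1}^N\E g_{i,A}^2.
\]
Sum the last inequality over $A\ne\emptyset$. The left side becomes $N^2\operatorname{Var}(m)$. The right side becomes $\frac N2\E\|g-\tilde g\|_2^2$, where $\tilde g$ is computed after replacing $t_1$ by an independent copy. By \eqref{eq:proj},
\[
\operatorname{Var}(m)\le\frac3{2N}\big(1+n\,\E\min\{1,\tilde\Delta^2/\delta^2\}\big).
\]
Finally, $\tilde\Delta$ is at most the sum of two variables distributed as $\Delta$. Hence $\E\min\{1,\tilde\Delta^2/\delta^2\}\le4\,\E\min\{1,\Delta^2/\delta^2\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Fix an integer $L$. We will choose $\vartheta>0$ and integers $r_1\ge\dots\ge r_L$ below. Put $a=1/\sum_l\sqrt{r_l}$.

An observation consists of a cell and an independent uniform sign $\xi$. The cells are arranged in $L$ layers. Layer $l$ has $r_l$ cells, each of probability $a/\sqrt{r_l}$. Let $\sigma_v(T)$ be the product of the signs of the points of $T$ in cell $v$, and define
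\[
Z_l(T)=\frac1{\sqrt{r_l}}\sum_{v\text{ in layer }l}\sigma_v(T),\qquad
s_l(T)=\sum_{j<l}2^{L-j}\varphi(Z_j(T))\quad(1\le l\le L+1),
\]
where $\varphi(z)=\max\{-1,\min\{1,z/\vartheta\}\}$. The score of a point in cell $v$ of layer $l$, given the sample $T$, is $s_l(T)$ if $\sigma_v(T)=-1$, and $2^L$ otherwise.

\emph{Step 1: choice of the parameters.} Let $\mathcal G$ be the event that $|Z_l|\ge2\vartheta$ for all $l$. Suppose for the moment that the $\sigma_v$ are independent uniform signs. Then $\E Z_l^2=1$, and $Z_l$ is asymptotically standard normal as $r_l\to\infty$. Since $(2\pi)^{-1/2}>1/3$, we can choose $\vartheta$ small and then $r_L\ge4/\vartheta^2$ large such that, for all $r_1,\dots,r_{L-1}\ge r_L$,
\begin{equation}\label{eq:gain}
\E\Big[\ind_{\mathcal G}\sum_{l}(Z_l)_+\Big]\ge L/3.
\end{equation}
Next choose $r_{L-1},\dots,r_1$ so large that $4^L\vartheta^{-2}\sum_{j<l}\sqrt{r_l/r_j}\le1$, where the sum runs over all pairs $j<l$.

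\emph{Step 2: stability.} The points $t_n$ and $t_{n+1}$ share a cell with probability $La^2$. If they do not, then $\Delta=0$ unless $t_n$ lies in a layer $j$ and $t_{n+1}$ in a layer $l>j$. For given $j<l$ this has probability $a^2\sqrt{r_jr_l}$, and then $\Delta\le2^L/(\vartheta\sqrt{r_j})$. Hence, for all $n$,
\[
\E\min\{1,\Delta^2\}\le(L+1)a^2.
\]

\emph{Step 3: miscoverage.} Let $n\to\infty$, and evaluate $Z_l$, $s_l$ and $\mathcal G$ at $\T$. With probability tending to one, all cells are occupied, and the relative frequency of each pair of a cell and a sign is within $n^{-1/4}$ of its probability. Given that all cells are occupied, the $\sigma_v(\T)$ are independent uniform signs.

Assume that these events and $\mathcal G$ occur. Adding $t_{n+1}$ changes any $Z_j$ by at most $2/\sqrt{r_j}\le\vartheta$. Thus $s_l(\D^{\setminus i})=s_l(\T)$ for every $t_i$ in layer $l$. Put $s^*=s_{L+1}\le2^L-1$. Then $s^*-s_l$ is an odd integer with the same sign as $Z_l$. Each $S_i$ is therefore either at least $s^*+1$ (\emph{high}) or at most $s^*-1$ (\emph{low}).

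A point $t_i$ in cell $v$ of layer $l$ is low exactly if $Z_l>0$ and $\sigma_v(\D^{\setminus i})=\sigma_v(\D)\xi_i=-1$. In each cell of a layer with $Z_l>0$, the low points are thus the points of one particular sign. Whatever $t_{n+1}$ is, the fraction of high scores is at most
\[
\alpha^*=\min\Big\{1,\ 1-\frac a2\sum_{l:Z_l>0}\sqrt{r_l}+o(1)\Big\},
\]
with a deterministic $o(1)$ term. A high test point has $\pi^{\fc}(1)\le\alpha^*$. Given $\T$, the test point is low with probability $\frac a2\sum_{l:Z_l>0}(\sqrt{r_l}-Z_l)$. Therefore
\[
M_{\alpha^*}(1)-\alpha^*\ge\frac a2\sum_l(Z_l)_+-o(1).
\]
The supremum over $\alpha$ is always nonnegative, so \eqref{eq:gain} gives
\[
\liminf_{n\to\infty}\E\sup_\alpha(M_\alpha(1)-\alpha)\ge aL/6 .
\]
In view of Step 2, it suffices to take $L>6\Lambda\sqrt{L+1}$ and $n$ large.
\end{proof}

\subsection{Proof for Section~\ref{sec:discussion}}
\begin{proof}[Proof of Proposition~\ref{prop:iff}]
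The second inequality is the triangle inequality. For the first, let $N=n+1$, $e_i=e(\D^{\setminus i})$ and $\bar e=N^{-1}\sum_ie_i$. Let $g_i$ be the indicator of the event $|\{j:S_j+\delta\ge S_i\}|\le\alpha N$.

Since $\delta\ge0$, we have $\sum_ig_i\le\alpha N$. As $\bar e\ge0$ is symmetric in $\D$, it follows that $\E[\bar e(g_N-\alpha)]\le0$. Using $\E(g_N\mid\T)=M_\alpha(\delta)$, we obtain
\[
\E e_N^2=\E[e_N(g_N-\alpha)]\le\E[(e_N-\bar e)(g_N-\alpha)]\le\E|e_N-\bar e|\le\E|e_N-e_n|.\qedhere
\]
\end{proof}

\end{document}
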